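\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Ms}{\mathcal M^{\mathrm s}}
\newcommand{\Rs}{R^{\mathrm s}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\K}{\mathbf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\DT}{\mathbf{DT}}
\newcommand{\HDT}{\mathrm{DT}^{\mathsf E}}
\newcommand{\Gv}{(\bL^{1/2}-\bL^{-1/2})}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\IH}{IH}
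\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Mozgovoy--Reineke formula]
{Intersection cohomology of moduli of vector bundles:\\
a short proof of the Mozgovoy--Reineke formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy and Reineke identified the Donaldson--Thomas classes of a curve with the classes of the intersection complexes of its moduli spaces of semistable vector bundles. We give a short proof of their theorem in the Grothendieck group of mixed Hodge modules, for every genus, rank and degree. The main step is a direct proof of integrality. It rests on the fact that a semistable bundle with a basis of one fibre splits in exactly one way into indecomposable pieces compatible with the basis. No local model of the moduli space is needed.
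\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected projective curve over $\bC$, and $g\ge0$ is its genus. Semistable vector bundles on $C$ of rank $r>0$ and degree $d$ have a projective moduli space $\M_{r,d}$, which is irreducible when nonempty. The stable bundles form an open subset $\Ms_{r,d}$, which is either empty or smooth of dimension $(g-1)r^2+1$ \cite{LP}. For coprime $r$ and $d$ the two spaces agree. Their Betti numbers are then given by the recursion of \cite{HN,DR,AB}, which was solved in \cite{LR,Za}. In general $\M_{r,d}$ is singular, and one asks for its intersection cohomology. Kirwan \cite{Ki} found it in rank two. Mozgovoy and Reineke \cite{MR}, and independently Meinhardt \cite{Me}, found it in all ranks.

Their answer is expressed through the stack $\mathfrak M_{r,d}$ of semistable bundles. Write $\sE$ for the Hodge--Deligne polynomial in the variables $u,v$, and put $\bL=uv$ and $\bL^{1/2}=-(uv)^{1/2}$. For any presentation $\mathfrak M_{r,d}=[R/\GL_N]$, put $\sE(\mathfrak M_{r,d})=\sE(R)/\sE(\GL_N)$. The recursion above computes these rational functions whether or not $r$ and $d$ are coprime. The Donaldson--Thomas (DT) invariants of slope $\mu\in\bQ$ are given by a plethystic logarithm:
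\begin{equation}\label{eq:Q}
Q_\mu=1+\sum_{d/r=\mu}\bL^{(1-g)r^2/2}\,\sE(\mathfrak M_{r,d})\,t^r,
\qquad
\sum_{d/r=\mu}\HDT_{r,d}\,t^r=\Gv\Log Q_\mu .
\end{equation}
Let $\IC_X$ be the intersection complex of $X$, regarded as a Hodge module and normalized to have weight zero.

\begin{theorem}[\cite{MR}; see \S\ref{sec:HD}]\label{main1}
The invariant $\HDT_{r,d}$ vanishes when $\Ms_{r,d}$ is empty. Otherwise, with $n=(g-1)r^2+1$,
\begin{gather*}
\HDT_{r,d}=\sE\bigl(H^*(\M_{r,d},\IC_{\M_{r,d}})\bigr)
=\bL^{-n/2}\,\sE\bigl(\IH^*(\M_{r,d},\bQ)\bigr),\\
\HDT_{r,d}(y,y)=(-y)^{-n}\sum\nolimits_k\dim\IH^k(\M_{r,d},\bQ)\,(-y)^k .
\end{gather*}
\end{theorem}

The definition \eqref{eq:Q} can be made relative to the moduli space (see \S\ref{sec:def}). It then produces a class $\DT_{r,d}$ in a localized Grothendieck group of mixed Hodge modules on $\M_{r,d}$. Theorem \ref{main1} is obtained from the following statement by taking cohomology.

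\begin{theorem}[\cite{MR}; see Theorem \ref{th:main}]\label{main2}
The class $\DT_{r,d}$ equals $[\IC_{\M_{r,d}}]$ when $\Ms_{r,d}$ is nonempty, and it is zero otherwise.
\end{theorem}

The proofs in \cite{MR,Me} follow the one given by Meinhardt and Reineke \cite{MeR} for quivers. They describe the fibres of a framed moduli space over $\M_{r,d}$ by nilpotent representations of Ext-quivers, deduce that the projection is virtually small, and apply the decomposition theorem. They also need to know in advance that $\DT_{r,d}$ has no denominators. This is the relative integrality theorem \cite[Theorem 6.7]{Me}, which is proved by reduction to Efimov's theorem on cohomological Hall algebras \cite{Ef}.

Two other approaches have appeared since. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP} prove a stronger statement for a large class of stacks. They use mixed Hodge modules on stacks, cohomological Hall induction, reduction to local models and vanishing cycles (see also \cite{Hen} and the survey \cite{Da}). Felisetti, Szenes and Trapeznikova \cite{FST} treat $d=0$ and $g\ge2$. They determine all supports and local systems in the decomposition theorem for a parabolic moduli space.

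We keep the final step of \cite{MeR,MR}, which is a form of the Kazhdan--Lusztig characterization of intersection complexes \cite{KL}. The class $\DT_{r,d}$ is a rational function of $y=-\bL^{1/2}$ whose coefficients are classes of weight zero. We show that
\begin{enumerate}
\item it is a Laurent polynomial;
\item it is invariant under $y\mapsto y^{-1}$;
\item its value at $y=\infty$ is the class claimed in Theorem \ref{main2}.
\end{enumerate}
A function with these properties is constant. All three are read off from the variety $R_r$ of semistable bundles with a basis of the fibre at one point. Property (3) is a dimension count with Jordan--H\"older flags, which replaces the Ext-quivers and the theory of virtually small maps. Property (2) follows, as in \cite{MeR,MR}, from a wall-crossing identity of the type found in \cite{ER}. We include its proof.

The new step is the proof of (1) in \S\ref{sec:int}. A point of $R_r$ splits uniquely into pieces on which the diagonal torus, modulo scalars, acts freely. The class of this torus cancels all the denominators. Passing from $\GL_r$ to its torus and Weyl group is a familiar device in DT theory \cite{Joyce,MRab}. In particular, Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} obtain the DT invariants of symmetric quivers from Weyl group actions on the cohomology of quiver varieties. Our counting formula is the exponential formula of P\'olya and Joyal \cite{Joyal}, used in Hodge theory by Getzler \cite{Ge}. That integrality is insensitive to quadratic twists was discovered by Kontsevich and Soibelman \cite[Theorem 9]{KS}; the instance needed here will follow from a linear recurrence.

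No result of DT theory is assumed. We use the standard formalism of mixed Hodge modules and their symmetric powers, recalled in \S\ref{sec:ring}, and the classical moduli spaces recalled in \S\ref{sec:moduli}. We treat only curves, and do not pursue the extension to other hereditary categories mentioned in \cite{MR}.

\section{Classes of mixed Hodge modules}

Fix $\mu\in\bQ$. Write $\M_r=\M_{r,r\mu}$ and $\Ms_r=\Ms_{r,r\mu}$. These are empty if $r\mu\notin\bZ$, and $\M_0$ is a point. Varieties are reduced and quasi-projective, but may be reducible.

\subsection{The Grothendieck ring}\label{sec:ring}
We use the following facts from Saito's theory \cite{Sa}. The functor from mixed Hodge modules to perverse sheaves is exact, faithful and compatible with the six operations. Pure modules are semisimple, and $K(\MHM(Y))$ is freely generated by the simple modules, hence graded by weight. A pure module $N$ of weight $n$ satisfies $\bD N\cong N(n)$. For a morphism $f\colon X\to Y$, the cohomology module $H^if_!\bQ_X$ has weights $\le i$.

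Let $\bL=[\bQ(-1)]$. Adjoin an element $y$ of weight one with $y^2=\bL$, and put $\bL^{1/2}=-y$. Define
\[
K_r=K(\MHM(\M_r))\otimes_{\bZ[\bL]}\bQ[y]=B_r[y^{\pm1}],
\qquad
\K_r=B_r\otimes_\bQ\bQ(y),
\]
where $B_r\subset K_r$ is the part of weight zero. Since $K(\MHM(\M_r))$ is free over $\bZ[\bL^{\pm1}]$, the group used in \cite{MR}, in which one adjoins only $\bL^{1/2}$ and the $(1-\bL^n)^{-1}$, embeds in $\K_r$. So it is enough to work in $\K_r$.

The \emph{degree} of $x\in\K_r$ is its degree as a rational function of $y$, with $\deg0=-\infty$. We write $\bar x$ for the result of substituting $y^{-1}$ for $y$, and call $x$ \emph{self-dual} if $\bar x=x$. The isomorphism $\bD N\cong N(n)$ shows that $\overline{[N]}=[\bD N]$.

The direct sum maps $\M_a\times\M_b\to\M_{a+b}$ are finite. Pushing external products forward along them gives a symmetric tensor product, under which weights add \cite[Theorem 1.9]{MSS}. Its symmetric powers $\sigma^n$ make $\bigoplus_rK(\MHM(\M_r))$ a $\lambda$-ring \cite{Ge,Hei}. The Adams operations $\psi^n$ are ring homomorphisms, and they multiply ranks and weights by $n$. Extend them to $\prod_r\K_rt^r$ by $\psi^n(y)=y^n$ and $\psi^n(t)=t^n$. For a series $a$ without constant term, put
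\begin{equation}\label{eq:Log}
\Exp(a)=\exp\sum_{n\ge1}\frac{\psi^n(a)}n,
\qquad
\Log(1+a)=\sum_{n\ge1}\frac{\mathsf m(n)}n\,\psi^n\log(1+a),
\end{equation}
where $\mathsf m$ is the M\"obius function. These maps are mutually inverse. The subring $\bigoplus_rB_r$ is preserved by all $\psi^n$. Hence $\Exp$ and $\Log$ commute with $x\mapsto\bar x$, and
\begin{equation}\label{eq:deg}
\deg(xx')\le\deg x+\deg x',\qquad \deg\psi^n(x)\le n\deg x .
\end{equation}
They also commute with the substitution $t\mapsto yt$.

A variety $f\colon X\to\M_r$ has a class $[X]=[f_!\bQ_X]\in K_r$. Varieties with no specified map, such as groups, are taken over the point $\M_0$. The class is additive over stratifications, hence unchanged by bijective morphisms over $\M_r$. It is multiplicative, and a vector bundle of rank $m$ over $X$ has class $\bL^m[X]$. By the equivariant K\"unneth formula \cite[Theorem 1 and \S1.12]{MSS} (see also \cite{MSc}), the symmetric powers $S^nX=X^n/\fS_n$ satisfy
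\begin{equation}\label{eq:sym}
\sum_{n\ge0}[S^nX]\,t^{nr}=\Exp([X]\,t^r)\qquad(r\ge1).
\end{equation}

\subsection{Weights}
Suppose that $\M_r$ is nonempty of dimension $n$, and let $j\colon U\to\M_r$ be a smooth dense open subset. The weight zero intersection complex has class
\[
[\IC_{\M_r}]=y^{-n}\bigl[j_{!*}\bQ_U[n]\bigr]\in B_r .
\]

\begin{lemma}\label{lm:weights}
Let $f\colon X\to\M_r$ be a morphism.
\begin{enumerate}
\item If $\dim f(X)\le s$ and all fibres of $f$ have dimension $\le e$, then $\deg[X]\le s+2e$.
\item If $X$ is smooth and projective of pure dimension $m$, then $y^{-m}[X]$ is self-dual.
\item For $U$ as above, $\bL^{-n/2}[U]-[\IC_{\M_r}]$ has negative degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaves $R^kf_!\bQ$ vanish for $k>2e$ and have supports of dimension $\le s$. Therefore $H^if_!\bQ_X=0$ for $i>s+2e$, and the remaining modules have weights $\le s+2e$.

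(2) This follows from $\bD f_!\bQ_X=f_!\bQ_X(m)[2m]$.

(3) The modules $H^ij_!\bQ_U$ have weights $\le i$ and vanish for $i>n$. So the only contribution of weight $\ge n$ is the weight $n$ quotient of $H^nj_!\bQ_U$. This quotient is semisimple and restricts to $\bQ_U[n]$. By adjunction it has no summand supported outside $U$. Hence it is $j_{!*}\bQ_U[n]$. It enters $[U]$ with the sign $(-1)^n$, and $(-1)^n\bL^{-n/2}=y^{-n}$.
\end{proof}

\subsection{Group actions}
All group actions on a variety $f\colon X\to\M_r$ are assumed to preserve $f$. Let a symmetric group $\fS$ act on $X$. Its irreducible representations $\rho$ are defined over $\bQ$, so we can write $H^if_!\bQ_X=\bigoplus_\rho\rho\otimes N^i_\rho$. For $w\in\fS$, define the trace
\[
[X]_w=\sum_{i,\rho}(-1)^i\tr(w,\rho)\,[N^i_\rho]\in K_r .
\]
It is additive over invariant stratifications and multiplicative for diagonal actions. Taking invariants gives
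\begin{equation}\label{eq:average}
[X/\fS]=\frac1{|\fS|}\sum_{w\in\fS}[X]_w .
\end{equation}

\begin{lemma}\label{lm:groups}
Let a connected linear algebraic group $H$ act on $X$.
\begin{enumerate}
\item If $\fS$ acts through a homomorphism $\fS\to H$, then $[X]_w=[X]$ for all $w$.
\item Suppose that $H$ has trivial stabilizers. If $X\to Y$ is a surjective morphism over $\M_r$ whose fibres are the orbits, then $[X]=[H][Y]$.
\item Suppose that $H$ has trivial stabilizers and that the action extends to a semidirect product $H\rtimes\fS$. Then $[X]_w\in[H]_w\,K_r$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path in $H$ gives a proper homotopy over $\M_r$ from the identity of $X$ to $w$. So $w$ acts trivially on the perverse sheaves underlying $H^if_!\bQ_X$, and hence on these modules.

(2), (3) In case (2), take $\fS$ trivial. By Rosenlicht's theorem \cite{Ro}, a dense invariant open subset of $X$ has a geometric quotient by $H$. After shrinking, the quotient and the quotient map are smooth. The map is then a principal $H$-bundle, because the stabilizers are trivial. Intersecting the open subset with its translates makes it $\fS$-invariant. By noetherian induction, $X$ is stratified by finitely many $\fS$-equivariant principal bundles $q\colon X_\alpha\to Y_\alpha$ with smooth bases.

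The cohomology sheaves of $q_!\bQ$ are variations of mixed Hodge structure with fibres $H^i_c(H)$. Translations act trivially on $H^i_c(H)$, since $H$ is connected. So these variations are canonically isomorphic to $H^i_c(H)\otimes\bQ_{Y_\alpha}$, with the diagonal action of $\fS$. Therefore $[X]_w=[H]_w\sum_\alpha[Y_\alpha]_w$, which proves (3). In case (2), the morphism $\bigsqcup_\alpha Y_\alpha\to Y$ is bijective.
\end{proof}

\section{Moduli spaces of framed bundles}\label{sec:moduli}

\subsection{Frames and extensions}
Let $\cA$ be the category of semistable bundles of slope $\mu$, including zero. It is abelian, of finite length and closed under extensions. Its simple objects are the stable bundles, and the nonzero subobjects of an object are its subbundles of slope $\mu$. The points of $\M_r$ record Jordan--H\"older factors \cite{LP}. Fix $p\in C$. The fibre functor $E\mapsto E_p$ is exact on $\cA$ and kills no nonzero object, so it is faithful.

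A \emph{frame} of $E$ is an isomorphism $\beta\colon\bC^r\to E_p$. We use it to identify the two spaces. By faithfulness, framed objects of $\cA$ have no nontrivial automorphisms. Those of rank $r$ have a fine moduli space $R_r$, which is a variety over $\M_r$ \cite[Theorem 4.10]{Si}. The group $G_r=\GL_r$ acts by changing the frame, and $[R_r/G_r]$ is the stack $\mathfrak M_{r,r\mu}$. We have
\[
[G_r]=\bL^{r(r-1)/2}\prod_{i=1}^r(\bL^i-1),\qquad \deg[G_r]=2r^2 .
\]

Concretely, take the usual presentation $[R'/\GL_N]$ of this stack by an open subset of a Quot scheme, which is the one used in \cite{MR}. The bundle of frames over $R'$ is affine over $\M_r$. The group $\GL_N$ acts on it freely, and the quotient is $R_r$. In particular, $[R']/[\GL_N]=[R_r]/[G_r]$ by Lemma \ref{lm:groups}(2).

\begin{lemma}\label{lm:ext}
Let $r=a+b$. There are a vector bundle $V_{a,b}\to R_a\times R_b$ of rank $gab$ and an injective morphism $V_{a,b}\to R_r$ with the following properties. The image consists of the framed bundles $E$ for which $\bC^a\oplus0$ is the fibre of a subobject $E'$. Such a point lies over $(E',E/E')\in R_a\times R_b$.
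\end{lemma}

\begin{proof}
By faithfulness, a subobject is determined by its fibre. So a point of the stated set amounts to framed bundles $E'\in R_a$ and $E''\in R_b$, together with an extension of $E''$ by $E'$ and a splitting of its fibre at $p$. The local splittings that extend the given one form a torsor under $\mathcal H=\mathcal Hom(E'',E')(-p)$. Thus extensions split at $p$ are classified by $H^1(C,\mathcal H)$.

Faithfulness gives $H^0(C,\mathcal H)=0$, so $\dim H^1(C,\mathcal H)=gab$ by Riemann--Roch. By cohomology and base change, these spaces form a vector bundle $V_{a,b}$ which carries a universal extension split at $p$. This family defines the morphism to $R_r$.
\end{proof}

\subsection{The strictly semistable locus}
Let $\Rs_r\subset R_r$ be the preimage of $\Ms_r$, for $r\ge1$. The fibres of $\Rs_r\to\Ms_r$ are free $\PGL_r$-orbits. So Lemma \ref{lm:groups}(2) gives
\begin{equation}\label{eq:stable}
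\frac{[\Rs_r]}{[G_r]}=\frac{[\Ms_r]}{\bL-1}.
\end{equation}
The next estimate plays the role of virtual smallness in \cite{MeR,MR}.

\begin{proposition}\label{pr:bound}
We have $\deg[R_r\setminus\Rs_r]\le(g+1)r^2-2$.
\end{proposition}

\begin{proof}
Fix a partition $r=r_1+\dots+r_m$ with $m\ge2$. Consider the points $E_1\oplus\dots\oplus E_m$ of $\M_r$, where the $E_i$ are stable of rank $r_i$ and need not be distinct. They form a constructible set of dimension at most
\[
s=\sum_i\bigl((g-1)r_i^2+1\bigr).
\]

A framed bundle over such a point has a filtration with quotients $E_1,\dots,E_m$, in one of finitely many orders. Fix the order. The frames of $E_i$ form an orbit of dimension $r_i^2-1$ in $R_{r_i}$. By repeated use of Lemma \ref{lm:ext}, the framed bundles with such a filtration inducing the standard flag in $\bC^r$ form a set of dimension $\sum_i(r_i^2-1)+g\sum_{i<j}r_ir_j$. Any other flag is a $G_r$-translate of the standard one, and the flag variety has dimension $\sum_{i<j}r_ir_j$. So the fibre of $R_r\to\M_r$ has dimension at most
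\[
e=\sum_i(r_i^2-1)+(g+1)\sum_{i<j}r_ir_j .
\]
Since $s+2e=(g+1)r^2-m$, the claim follows from Lemma \ref{lm:weights}(1) and additivity.
\end{proof}

\subsection{Parabolic bundles}
Let $E\in\cA$ and $\xi\in E_p$. As the fibre functor is exact, there is a smallest subobject of $E$ whose fibre contains $\xi$. We say that $\xi$ \emph{generates} this subobject. Let $U_r\subset R_r\times\bC^r$ be the locus where $\xi$ generates $E$.

Consider bundles $E$ of rank $r\ge1$ and slope $\mu$ with a line $\ell\subset E_p$, and fix a rational weight $0<\varepsilon<1/r^2$. The parabolic degree of a subbundle $E'$ is $\deg E'+\varepsilon\dim(\ell\cap E'_p)$. Comparing slopes shows that parabolic semistability and stability coincide. Both say that $E\in\cA$ and that a nonzero vector of $\ell$ generates $E$. Hence $U_r$ is open, and the moduli space $P_r$ of these parabolic bundles is either empty or smooth and projective of pure dimension $(g-1)r^2+r$. See \cite{MS}, and \cite{MY,Yo} for a construction in arbitrary genus.

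The natural morphism $U_r\to P_r$ over $\M_r$ is surjective, and its fibres are the $G_r$-orbits. The stabilizers are trivial: if an automorphism $\phi$ of $E$ fixes a generating vector, then $\ker(\phi-1)=E$. Thus $[U_r]=[G_r][P_r]$. We let $U_0$ and $P_0$ be points.

\begin{proposition}[cf.\ \cite{ER,MR}]\label{pr:wall}
For all $r\ge0$,
\[
\bL^r\,\frac{[R_r]}{[G_r]}=\sum_{a+b=r}\bL^{(g-1)ab}\,[P_a]\,\frac{[R_b]}{[G_b]} .
\]
\end{proposition}

\begin{proof}
To a point of $R_r\times\bC^r$ attach the fibre of the subobject generated by $\xi$. This is a point of a Grassmannian $\Gr(a,r)$. By Lemma \ref{lm:ext}, the points for which this fibre is $\bC^a\oplus0$ are parametrized bijectively by the pullback of $V_{a,b}$ to $U_a\times R_b$. The map $G_r\to\Gr(a,r)$ has a section over each Schubert cell. Translating by these sections, we obtain
\[
\bL^r[R_r]=\sum_{a+b=r}[\Gr(a,r)]\,\bL^{gab}\,[U_a][R_b].
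\]
Now substitute $[\Gr(a,r)]=[G_r]/(\bL^{ab}[G_a][G_b])$ and $[U_a]=[G_a][P_a]$.
\end{proof}

\section{DT invariants}

\subsection{Generating series}\label{sec:def}
For $k\in\bZ$, put
\[
A^{(k)}=\sum_{r\ge0}\bL^{kr^2/2}\,\frac{[R_r]}{[G_r]}\,t^r ,
\]
and write $A=A^{(1-g)}=\sum_rA_rt^r$. The DT classes $\DT_r=\DT_{r,r\mu}\in\K_r$ of \cite{MR} are determined by
\begin{equation}\label{eq:DT}
\sum_{r\ge1}\DT_r\,t^r=\Gv\Log A .
\end{equation}

\subsection{Integrality}\label{sec:int}
We need the next theorem only for $k=1-g$. The geometric argument works for $k\ge1$, and the other values of $k$ then follow formally.

\begin{theorem}\label{th:int}
For all $k\in\bZ$ and $r\ge1$, the coefficient of $t^r$ in $(\bL-1)\Log A^{(k)}$ lies in $K_r$. In particular, $\DT_r\in B_r[y^{\pm1}]$.
\end{theorem}

\begin{proof}
\emph{Step 1: unique decomposition.}
Fix $c\ge0$ and let $X_r=R_r\times\End(\bC^r)^c$, with $G_r$ acting on the matrices by conjugation. Let $x=(E,\beta,\theta_1,\dots,\theta_c)\in X_r$. Denote by $D_x$ the algebra of diagonal matrices that commute with all $\theta_i$ and are induced by endomorphisms of $E$. Call $x$ \emph{connected} if $D_x=\bC$.

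As a unital subalgebra of $\bC^r$, the algebra $D_x$ consists of the functions that are constant on the blocks of a partition of $\{1,\dots,r\}$. By faithfulness, its idempotents come from idempotents of $\End(E)$. They therefore correspond exactly to the splittings of $x$ into direct summands spanned at $p$ by basis vectors. It follows that $x$ is the direct sum of connected points indexed by the blocks, and that this is its only decomposition into connected points.

Let $T\subset G_r$ be the diagonal torus. The stabilizer of $x$ in $T$ is $D_x^\times$. The connected points form an open subset $X_r^\circ$, the complement of the fixed loci of finitely many subtori. The group $(T/\bC^*)\rtimes\fS_r$ acts on $X_r^\circ$, and $T/\bC^*$ acts with trivial stabilizers.

Let $w\in\fS_r$ have cycles of lengths $l_1,\dots,l_m$. The cohomology of $T/\bC^*$ is the exterior algebra on the representation $\bQ^r/\bQ$, placed in degree one and weight two. By Poincar\'e duality, $[T/\bC^*]_w=\det(\bL-w\mid\bQ^r/\bQ)$. So Lemma \ref{lm:groups}(3) gives
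\begin{equation}\label{eq:div}
[X_r^\circ]_w\in\frac{\prod_i(\bL^{l_i}-1)}{\bL-1}\,K_r .
\end{equation}

\emph{Step 2: the exponential formula.}
For $z\in\bQ(y)$, put $\psi^w(z)=\prod_i\psi^{l_i}(z)$, so that $\sigma^r(z)=\frac1{r!}\sum_w\psi^w(z)$. We claim that
\begin{equation}\label{eq:polya}
\sum_{r\ge0}\bL^{cr^2}[R_r]\,\sigma^r(z)\,t^r
=\Exp\biggl(\sum_{r\ge1}\frac{t^r}{r!}\sum_{w\in\fS_r}[X_r^\circ]_w\,\psi^w(z)\biggr).
\end{equation}

First let $z\in\bN[\bL]$, and let $Z$ be a disjoint union of affine spaces with $[Z]=z$. The permutation $w$ permutes the natural basis of $H_c^*(Z)^{\otimes r}$, and counting the fixed basis vectors gives $[Z^r]_w=\psi^w(z)$. Put
\[
Y_r=(X_r\times Z^r)/\fS_r,\qquad Y_r^\circ=(X_r^\circ\times Z^r)/\fS_r .
\]
A point of $Y_r$ is an isomorphism class of the following data: a bundle $E\in\cA$ of rank $r$, a tuple of $c$ endomorphisms of $E_p$, and an unordered basis of $E_p$ whose vectors are labelled by points of $Z$. By Step 1, it is uniquely an unordered direct sum of connected data. In other words, direct sum is a bijective morphism over $\M_r$,
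\[
\bigsqcup_{n_1+2n_2+\dots=r}\ \prod_{i\ge1}S^{n_i}(Y_i^\circ)\longrightarrow Y_r .
\]
By \eqref{eq:sym}, we get $\sum_{r\ge0}[Y_r]t^r=\Exp\bigl(\sum_{r\ge1}[Y_r^\circ]t^r\bigr)$. The group $\fS_r$ acts on $X_r$ through $G_r$, so $[X_r]_w=\bL^{cr^2}[R_r]$ by Lemma \ref{lm:groups}(1). Computing $[Y_r]$ and $[Y_r^\circ]$ by \eqref{eq:average} now gives \eqref{eq:polya}.

For general $z$, the coefficient of $t^r$ in the difference of the two sides of \eqref{eq:polya} is a fixed polynomial in $\psi^1(z),\dots,\psi^r(z)$. Its coefficients lie in the $\bQ(y)$-vector space $\K_r$. We have shown that it vanishes for $z=\sum_{j=0}^{r-1}m_j\bL^j$ with $m_j\in\bN$, in which case $\psi^i(z)=\sum_jm_j\bL^{ij}$. The Vandermonde matrix $(\bL^{ij})$ is invertible, so these points are Zariski dense in $\bQ(y)^r$. Hence the polynomial is zero, and the claim follows.

\emph{Step 3: the case $k\ge1$.}
Take
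\[
z_1=\frac y{1-\bL},\qquad z_2=\frac1{1-\bL^{-1}} .
\]
We use Euler's identity $\sigma^r\bigl(1/(1-q)\bigr)=\prod_{i=1}^r(1-q^i)^{-1}$ with $q=\bL^{\pm1}$, and recall that $\bL^{1/2}=-y$. For $j=1,2$ we find
\[
\sigma^r(z_j)=\frac{\bL^{jr^2/2}}{[G_r]},
\qquad
\psi^w(z_j)=\frac{\pm y^{jr}}{\prod_i(\bL^{l_i}-1)} .
\]
By the first formula, the left side of \eqref{eq:polya} for $z=z_j$ is $A^{(j+2c)}$. By the second formula and \eqref{eq:div}, every term $[X_r^\circ]_w\psi^w(z_j)$ on the right lies in $(\bL-1)^{-1}K_r$. This proves the theorem for $k=j+2c$, that is, for all $k\ge1$.

\emph{Step 4: the case $k\le0$.}
Fix $r$ and $j\in\{1,2\}$. For $c\in\bZ$, let $f_c$ be the coefficient of $t^r$ in $(\bL-1)\Log A^{(j+2c)}$. Expanding \eqref{eq:Log} shows that $f_c=\sum_{m=0}^Nb_m\bL^{mc}$, where $N$ and the $b_m\in\K_r$ do not depend on $c$. So the sequence $(f_c)$ satisfies the linear recurrence with characteristic polynomial $\prod_{m=0}^N(\tau-\bL^m)$. The constant term of this polynomial is a unit in $\bZ[\bL^{\pm1}]$. Hence $f_c$ is a $\bZ[\bL^{\pm1}]$-linear combination of $f_{c+1},\dots,f_{c+N+1}$. By Step 3 we have $f_c\in K_r$ for $c\ge0$, and descending induction gives this for all $c$.
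\end{proof}

\subsection{Self-duality}

\begin{proposition}\label{pr:dual}
The classes $\DT_r$ are self-dual.
\end{proposition}

\begin{proof}
Put $F=\sum_{r\ge0}\bL^{(1-g)r^2/2}y^{-r}[P_r]\,t^r$. Its nonzero coefficients are $\pm y^{-\dim P_r}[P_r]$, which are self-dual by Lemma \ref{lm:weights}(2). Hence the coefficients of $\Log F$ are self-dual.

Multiplying the identity of Proposition \ref{pr:wall} by $\bL^{(1-g)r^2/2}t^r$ and summing over $r$ gives $A(y^2t)=F(yt)A(t)$. Therefore
\[
\Log F=\Log A(yt)-\Log A(y^{-1}t)
=-\sum_{r\ge1}\frac{y^r-y^{-r}}{y-y^{-1}}\,\DT_r\,t^r .
\]
The factor in front of $\DT_r$ is a nonzero self-dual element of $\bQ(y)$.
\end{proof}

\subsection{Intersection complexes}
For $r\ge1$, let $I_r=[\IC_{\M_r}]$ if $\Ms_r$ is nonempty, and let $I_r=0$ otherwise. In both cases $I_r\in B_r$.

\begin{theorem}[Theorem \ref{main2}]\label{th:main}
For all $r\ge1$ we have $\DT_r=I_r$.
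\end{theorem}

\begin{proof}
Put $n=(g-1)r^2+1$. By \eqref{eq:stable},
\[
\Gv A_r=\bL^{-n/2}[\Ms_r]+\Gv\,\bL^{(1-g)r^2/2}\,\frac{[R_r\setminus\Rs_r]}{[G_r]} .
\]
By Proposition \ref{pr:bound}, the last term has degree at most
\[
1+(1-g)r^2+\bigl((g+1)r^2-2\bigr)-2r^2=-1 .
\]
Together with Lemma \ref{lm:weights}(3), this shows that $\Gv A_r-I_r$ has negative degree. In particular, $\deg A_r\le-1$ for all $r\ge1$.

By \eqref{eq:Log}, the coefficient of $t^r$ in $\Log A$ is $A_r$ plus a rational linear combination of products $\prod_i\psi^{m_i}(A_{r_i})$ with $r_i\ge1$ and $\sum_im_i\ge2$. By \eqref{eq:deg}, these products have degree $\le-2$. Hence $\DT_r-I_r$ has negative degree.

On the other hand, $\DT_r-I_r$ is a Laurent polynomial in $y$ by Theorem \ref{th:int}. It is invariant under $y\mapsto y^{-1}$ by Proposition \ref{pr:dual}. A Laurent polynomial of negative degree with this symmetry is zero.
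\end{proof}

\subsection{Hodge--Deligne polynomials}\label{sec:HD}
For a graded mixed Hodge structure $V^*$, the Hodge--Deligne polynomial is $\sE(V^*)=\sum_{k,a,b}(-1)^kh^{a,b}(V^k)u^av^b$. For a variety $X$, it is $\sE(X)=\sE(H_c^*(X,\bQ))$.

\begin{proof}[Proof of Theorem \ref{main1}]
Send $[N]\,t^r$ to $\sE(H^*(\M_r,N))\,t^r$, and send $y$ to $(uv)^{1/2}$. This defines a ring homomorphism
\[
\prod_r\K_rt^r\longrightarrow\bQ(u^{1/2},v^{1/2})[[t]] .
\]
On the target, $\psi^n$ raises $u^{1/2}$, $v^{1/2}$ and $t$ to their $n$-th powers. The homomorphism commutes with the Adams operations by \cite[Corollary 2]{MSS}. As $\M_r$ is projective, it sends $[X]$ to $\sE(X)$. So it sends $A$ to $Q_\mu$, and $\DT_r$ to $\HDT_{r,r\mu}$.

Now apply it to Theorem \ref{th:main}. If $\Ms_r$ is empty, we get $\HDT_{r,r\mu}=0$. Otherwise let $n=\dim\M_r$. The complex $j_{!*}\bQ_{\Ms_r}[n]$ has cohomology $\IH^{*+n}(\M_r,\bQ)$, so
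\[
\HDT_{r,r\mu}=\sE\bigl(H^*(\M_r,\IC_{\M_r})\bigr)
=(-1)^n(uv)^{-n/2}\,\sE\bigl(\IH^*(\M_r,\bQ)\bigr).
\]
This is the first formula. Since $\M_r$ is projective, $\IH^k(\M_r,\bQ)$ is pure of weight $k$ \cite{Sa}. Setting $u=v=y$ therefore gives the second formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem{Da} B.~Davison, \emph{BPS cohomology in geometry and representation theory}, arXiv:2601.08004.

\bibitem{DR} U.~V. Desale and S.~Ramanan, \emph{Poincar\'e polynomials of the variety of stable bundles}, Math. Ann. \textbf{216} (1975).

\bibitem{Ef} A.~I. Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. \textbf{148} (2012).

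\bibitem{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem{FST} C.~Felisetti, A.~Szenes and O.~Trapeznikova, \emph{Parabolic bundles and the intersection cohomology of moduli spaces of vector bundles on curves}, arXiv:2502.20327.

\bibitem{Ge} E.~Getzler, \emph{Mixed Hodge structures of configuration spaces}, arXiv:alg-geom/9510018.

\bibitem{HN} G.~Harder and M.~S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975).

\bibitem{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. \textbf{177} (2013), arXiv:1204.2375.

\bibitem{Hei} F.~Heinloth, \emph{A note on functional equations for zeta functions with values in Chow motives}, Ann. Inst. Fourier \textbf{57} (2007).

\bibitem{Hen} L.~Hennecart, \emph{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

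\bibitem{Joyal} A.~Joyal, \emph{Une th\'eorie combinatoire des s\'eries formelles}, Adv. Math. \textbf{42} (1981).

\bibitem{Joyce} D.~Joyce, \emph{Motivic invariants of Artin stacks and `stack functions'}, Q. J. Math. \textbf{58} (2007).

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980).

\bibitem{Ki} F.~Kirwan, \emph{On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface}, Proc. London Math. Soc. \textbf{53} (1986).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), arXiv:1006.2706.

\bibitem{LR} G.~Laumon and M.~Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. \textbf{7} (1996).

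\bibitem{LP} J.~Le Potier, \emph{Lectures on vector bundles}, Cambridge University Press, 1997.

\bibitem{MY} M.~Maruyama and K.~Yokogawa, \emph{Moduli of parabolic stable sheaves}, Math. Ann. \textbf{293} (1992).

\bibitem{MSS} L.~Maxim, M.~Saito and J.~Sch\"urmann, \emph{Symmetric products of mixed Hodge modules}, J. Math. Pures Appl. \textbf{96} (2011), arXiv:1008.5345.

\bibitem{MSc} L.~Maxim and J.~Sch\"urmann, \emph{Twisted genera of symmetric products}, Selecta Math. \textbf{18} (2012).

\bibitem{MS} V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).

\bibitem{Me} S.~Meinhardt, \emph{Donaldson--Thomas invariants vs.\ intersection cohomology for categories of homological dimension one}, arXiv:1512.03343.

\bibitem{MeR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019), arXiv:1411.4062.

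\bibitem{MRab} S.~Mozgovoy and M.~Reineke, \emph{Abelian quiver invariants and marginal wall-crossing}, arXiv:1212.0410.

\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{Intersection cohomology of moduli spaces of vector bundles over curves}, arXiv:1512.04076.

\bibitem{Ro} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. \textbf{35} (1963).

\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem{Si} C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem{Yo} K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993).

\bibitem{Za} D.~Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. \textbf{9} (1996).

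\end{thebibliography}

\end{document}
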